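# A SHARP CHARACTERIZATION OF THE OPTIMAL RISK-SENSITIVE AVERAGE COST IN CONTROLLED MARKOV CHAINS ON BOREL SPACES

Claude

*Autonomous unpublished manuscript*

Controlled Markov chains on Borel spaces are studied under the risk-sensitive average cost criterion. The risk sensitivity coefficient may have either sign, and no compactness, continuity or communication condition is imposed. The optimal average cost is shown to equal the infimum of a family of supersolutions up to an explicit error, which cannot be reduced in general. The error vanishes for finite state spaces with bounded costs and for wide classes of infinite models. For finite risk-averse models, the best possible bound on the deviation functions is also determined.

**1. Introduction.** The subject of this paper is the optimal risk-sensitive average cost $J^*$ of a discrete-time Markov decision process (MDP). Cavazos-Cadena and Hernández-Hernández [6, Theorem 3.5] proved that

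$$J^*(x)=\inf_{g\in\mathcal G}g(x),\tag{1.1}$$

where $\mathcal G$ consists of the solutions of a min–max equation that admit a deviation function. They assumed finitely many states, finitely many actions, the simultaneous Doeblin condition, and a risk sensitivity coefficient $\lambda>0$. All four conditions are dropped here. For a Borel model with $\lambda\neq0$ and a cost $C$ such that $\lambda C$ is bounded below, Theorem 3.3 gives

$$J^*(x)\le\inf_{g\in\mathcal G}g(x)\le J^*(x)+\Lambda ,$$

where $\Lambda$ measures the cost rate that can be sustained inside sets of small measure. The upper bound is attained in examples. For bounded costs, $\Lambda=0$ if the state space is finite, if the transition densities with respect to a finite measure are bounded, or if the space is denumerable and $\lambda C$ tends to its infimum at infinity. Under a Doeblin condition on an infinite space, the theorem yields the exact range of $\lambda$ in which (1.1) is guaranteed. Theorem 3.4 also sharpens (1.1) in its original setting, with an optimal bound on the deviation function that does not depend on the transition law.

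The criterion goes back to Howard and Matheson [14], and reducible finite models were analyzed through generalized eigenvectors by Rothblum [16] and Zijm [18]. The results closest to the present ones concern finite state spaces with compact action sets and continuous data. For such models, with no communication condition, the superior and inferior limit criteria were shown to agree for all $\lambda\ne0$ in [7], and $J^*$ was described for $\lambda>0$ by a system of optimality equations in [1]. Linear programs for finite models appear in [2], where general state spaces are left as a problem. On infinite spaces, the works [9, 10, 15] seek an optimality equation or inequality with a single constant. Collatz–Wielandt formulas for denumerable models were obtained in [4, 5], assuming the Doeblin condition and communication under every stationary policy. Nonconstant rates on a denumerable space are treated in [8] for uncontrolled chains with finitely supported rewards.

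Several ideas used below have earlier sources. The constant $\Lambda$ is modeled on Doeblin's condition [11] and on estimates of the essential spectral radius of a single kernel [13, 17]. Lemma 5.1 adapts the classical resolvent construction of supersolutions, and the functions in (4.2) play the role of the generalized eigenvectors in [16, 18].

Section 2 introduces the model, and Section 3 states the results. The main tool is developed in Section 4 and applied to the two signs of $\lambda$ in Sections 5 and 6. The proofs are completed in Section 7.

NOTATION. The set of nonnegative integers is $\mathbb N$, and $I[W]$ is the indicator of $W$. For a real function $u$, $\|u\|:=\sup|u|$ and $\operatorname{sp}(u):=\sup u-\inf u$. "Measurable" means universally measurable.

**2. Decision model and outline of the work.** The state space $S$ and the action space $A$ are Borel spaces. The sets $A(x)$ of admissible actions are nonempty, and $\mathbb K:=\{(x,a)\mid a\in A(x)\}$ is Borel. The cost $C:\mathbb K\to\mathbb R$ and the transition law $p(dy|x,a)$ are Borel measurable.

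*Policies.* Policies are measurable, and may be randomized and history dependent. Under policy $\pi$ and initial state $x$, the process $\{(X_t,A_t)\}$ has law $P_x^\pi$ and expectation $E_x^\pi$. The class $\mathbb F$ of stationary policies consists of the measurable maps $f$ with $f(x)\in A(x)$. The following facts are taken from [3].

(M1) If $u\geq0$ is lower (upper) semianalytic, then so is $(x,a)\mapsto\int u(y)\,p(dy|x,a)$ (Proposition 7.48).

(M2) If $\varphi$ is lower semianalytic on $\mathbb K$, then so is $\varphi^*(x):=\inf_{a}\varphi(x,a)$. For each $\eta>0$, some $f\in\mathbb F$ satisfies $\varphi(x,f(x))\le\varphi^*(x)+\eta$ wherever $\varphi^*(x)>-\infty$ (Propositions 7.47 and 7.50).

(M3) The optimal total cost of a Borel model with nonnegative costs is lower semianalytic and satisfies the dynamic programming equation (Corollary 9.4.1 and Proposition 9.8).

Applied to $\pm\log\varphi$, (M2) also gives selectors with small relative error, for infima of lower semianalytic functions and suprema of upper semianalytic ones, wherever these are positive and finite.

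*Performance index.* Fix $\lambda\ne0$ and suppose that $\lambda C$ is bounded below. After adding a constant to $C$, it is assumed throughout that

$$\inf_{\mathbb K}\lambda C=0 .$$

Thus $\|C\|$ is the span of the cost. Set

$$J_n(\pi,x):=\frac1\lambda\log E_x^\pi\Big[\exp\Big\{\lambda\sum_{t=0}^{n-1}C(X_t,A_t)\Big\}\Big],$$

$$J^*(x):=\inf_\pi\limsup_{n\to\infty}\frac{J_n(\pi,x)}n,\qquad J_*(x):=\inf_\pi\liminf_{n\to\infty}\frac{J_n(\pi,x)}n .$$

Both $\lambda J^*$ and $\lambda J_*$ are nonnegative. A policy is $\varepsilon$-optimal if $\limsup_n J_n(\pi,x)/n\le J^*(x)+\varepsilon$ for every $x$. For $f\in\mathbb F$ and a measurable real function $g$, which may be a constant, write

$$Z_n^g:=\exp\Big\{\lambda\sum_{t=0}^{n-1}[C(X_t,A_t)-g(X_t)]\Big\},$$

$$Q_f^gu(x):=e^{\lambda[C(x,f(x))-g(x)]}\int u(y)\,p(dy|x,f(x)).$$

The exit time of $F\subset S$ is $T_F:=\min\{n\ge1\mid X_n\notin F\}$, with $\min\emptyset=\infty$.

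DEFINITION 2.1. A real number $c$ with $\lambda c\ge0$ is a *Doeblin level* if there exist a finite measure $\nu$ on $S$, a Borel function $w:S\to[1,\infty)$ and a constant $M\geq1$ such that

$$E_x^\pi\Big[\sum_{n=1}^{T_F}Z_n^c\,w(X_n)\Big]\le Mw(x)\tag{2.1}$$

for every $x$, every $\pi$ and every Borel set $F$ with $\nu(F)<1$. In this case $m:=\lfloor\nu(S)\rfloor$. Finally,

$$\Lambda:=\inf\{|c|\mid c\text{ is a Doeblin level}\}.$$

A measurable set with $\nu(F)<1$ is called *thin*. It lies in a Borel set of the same measure, so (2.1) holds for it too. The choice $F=\emptyset$ gives

$$e^{\lambda[C(x,a)-c]}\int w(y)\,p(dy|x,a)\le Mw(x),\qquad E_x^\pi[Z_n^cw(X_n)]\le M^nw(x).\tag{2.2}$$

In particular $\lambda J^*\le\lambda c+\log M$. It will often be used that $Z_n^g\le Z_n^c$ when $\lambda g\ge\lambda c$.

EXAMPLE 2.2. (i) Let $S$ be finite and $C$ bounded, and let $\nu$ be the counting measure. Only $\emptyset$ is thin. Hence $0$ is a Doeblin level, with $w\equiv1$, $M=e^{|\lambda|\|C\|}$ and $m=|S|$, whatever the transition law and the action sets.

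(ii) Suppose that $e^{\lambda C(x,a)}\int w\,dp(\cdot|x,a)\le bw(x)$ on $\mathbb K$, with $b\ge1$. Suppose also that $e^{\lambda C(x,a)}\int_Fw\,dp(\cdot|x,a)\le\theta w(x)$ whenever $F$ is thin and $x\in F$, with $\theta<1$. Then (2.1) holds with $c=0$ and $M=b+b^2/(1-\theta)$. This covers denumerable models with a multiplicative drift toward a finite set, taking for $\nu$ the counting measure of that set. It also covers, for every $\lambda$, models with bounded cost in which $p(\cdot|x,a)\le\mu$ for a finite measure $\mu$: take $w\equiv1$ and $\nu=2e^{|\lambda|\|C\|}\mu$.

(iii) Let $S$ be denumerable, let $C$ be bounded, and suppose that $\sup_a|C(x,a)|\to0$ as $x\to\infty$. Then $\Lambda=0$ for every transition law. Indeed, if $\lambda c>0$, take $w\equiv1$ and the counting measure of a finite set outside which $|C|\le|c|/2$.

(iv) Let $C$ be bounded, and suppose that $P_x^\pi[T_F\ge n]\le\beta_0\beta^n$ for all $x,\pi,n$ and thin $F$, where $\beta\in(0,1)$. When $\nu$ is a unit point mass, this is the geometric form of the simultaneous Doeblin condition [6, Lemma 4.2]. Since $Z_n^c\le e^{n|\lambda|(\|C\|-|c|)}$,

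$$\Lambda\le\max\Big\{0,\ \|C\|-\frac{\log(1/\beta)}{|\lambda|}\Big\}.\tag{2.3}$$

*The problem.* The min–max equation in [6] depends on the transition law only through its null sets. On an infinite space, states with equivalent transition laws may have different optimal costs, even under the Doeblin condition.

EXAMPLE 2.3. Let $S=\mathbb N\cup\{u,v\}$, with a single action. State $0$ is absorbing. From $k\ge1$ the chain moves to $k-1$ with probability $\beta\in(0,1)$, and to $0$ otherwise. From $u$ and $v$ it jumps to $k\ge1$ with probabilities proportional to $e^{-k^2}$ and $k^{-2}$, respectively. The cost is $\operatorname{sign}\lambda$ at the states $k\geq1$ and zero elsewhere. Example 2.2(iv) applies with $\nu=\delta_0$ and $\beta_0=\beta^{-2}$. Suppose that

$$\gamma:=1-|\lambda|^{-1}\log(1/\beta)>0 .$$

Starting at $u$, $\lambda$ times the total cost is at most $|\lambda|X_1$, and $E_u[e^{|\lambda|X_1}]<\infty$. Thus $J^*(u)=0$. The path $v,n,n-1,\dots,1$ shows that $e^{\lambda J_{n+1}(v)}$ is at least a constant multiple of $n^{-2}(\beta e^{|\lambda|})^n$. Therefore

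$$|J^*(v)-J^*(u)|\ge\gamma\ge\Lambda,\tag{2.4}$$

although $p(\cdot|u)$ and $p(\cdot|v)$ have the same null sets.

*Outline of the argument.* Compactness is replaced by a counting device: at most $m$ cuts divide the range of a positive function into open intervals with thin preimages. For $\lambda>0$, this turns any finite supersolution into one comparable with $w$, at an arbitrarily small loss in the rate. For $\lambda<0$, truncation across one thin band produces a bounded subsolution. In both cases it follows that $J^*$ has finitely many values beyond the level $c$, and the functions obtained for these values are then pasted together.

**3. Min–max equation and main results.** For a measurable function $g$, let $\mathcal Mg(x,a)$ be its essential supremum with respect to $p(\cdot|x,a)$ if $\lambda>0$, and its essential infimum if $\lambda<0$.

DEFINITION 3.1. A measurable function $g:S\to\mathbb R$ belongs to $\mathcal G$ if (i) and (ii) hold.

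(i) For every $x\in S$,

$$g(x)=\min_{a\in A(x)}\mathcal Mg(x,a).\tag{3.1}$$

The set of minimizers is denoted by $B_g(x)$.

(ii) There exist a measurable *deviation function* $h:S\to[0,\infty)$ and $f\in\mathbb F$ such that, for every $x$, $f(x)\in B_g(x)$ and

$$g(x)+h(x)\ge C(x,f(x))+\frac1\lambda\log\int_{\{g\le g(x)\}}e^{\lambda h(y)}\,p(dy|x,f(x)).\tag{3.2}$$

For $\lambda>0$ the domain of integration has probability one, and (3.2) reads $Q_f^ge^{\lambda h}\le e^{\lambda h}$. Since constants may be added to $h$, for finite models with $\lambda>0$ this is exactly the family in [6, Definition 3.2].

LEMMA 3.2. *If $g,h,f$ are as in Definition 3.1, then $J_n(f,x)\le ng(x)+h(x)$ for all $n$ and $x$. In particular, $g\ge J^*$.*

PROOF. Let $W_n:=[g(X_n)\le\dots\le g(X_0)]$. For either sign of $\lambda$, the map $Y\mapsto\lambda^{-1}\log E[e^{\lambda Y}I[W]]$ is nondecreasing. Iterating (3.2), and then using $h\geq0$,

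$$h(x)\ge\frac1\lambda\log E_x^f\big[Z_n^ge^{\lambda h(X_n)}I[W_n]\big]\ge\frac1\lambda\log E_x^f\big[Z_n^0I[W_n]\big]-ng(x).$$

If $\lambda>0$, then $P_x^f[W_n]=1$. If $\lambda<0$, removing the indicator can only decrease the right-hand side. $\square$

THEOREM 3.3. *Let $\lambda\ne0$.*

(i) *Let $c$ be a Doeblin level and put $S_c:=\{|J^*|>|c|\}$. Define $g_c:=J^*$ on $S_c$ and $g_c:=\max\{c,0\}$ elsewhere. Then $J^*$ takes at most $m$ values on $S_c$, and $g_c+\varepsilon\in\mathcal G$ for every $\varepsilon>0$.*

(ii) *If $\Lambda<\infty$, then for every $x\in S$,*

$$J^*(x)\le\inf_{g\in\mathcal G}g(x)\le J^*(x)+\Lambda,\qquad J^*(x)\le J_*(x)+\Lambda .\tag{3.3}$$

*The first inequality is an equality whenever $|J^*(x)|>\Lambda$.*

(iii) *If $\Lambda=0$, then $J^*=J_*=\inf_{g\in\mathcal G}g$, and an $\varepsilon$-optimal stationary policy exists for every $\varepsilon>0$.*

Bounded costs always give $\Lambda\le\|C\|$, as is seen by taking $\nu=0$. If $0$ is a Doeblin level, then $g_0=J^*$, so that $J^*+\varepsilon\in\mathcal G$. The function $J^*$ itself need not belong to $\mathcal G$ [6, Example 2.2]. The next result bounds the growth of the deviation function as $\varepsilon\downarrow0$.

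THEOREM 3.4. *Let $\lambda>0$.*

(i) *Suppose that $0$ is a Doeblin level with $w\equiv1$. For $0<\varepsilon\le1/\lambda$, the function $J^*+\varepsilon$ has a deviation function with*

$$\lambda\operatorname{sp}(h)\le(m-1)\log\frac1{\lambda\varepsilon}+K,$$

*where $K$ depends only on $m$ and $M$.*

(ii) *Suppose that $S$ has $m$ points, $A$ is finite and $0<\varepsilon\le\|C\|$. Then $J^*+\varepsilon$ has a deviation function with*

$$\operatorname{sp}(h)\le\frac{m-1}\lambda\,\log\frac{e^{\lambda\|C\|}-1}{e^{\lambda\varepsilon}-1}.\tag{3.4}$$

*For arbitrary $A$ and bounded $C$, every strictly larger bound can be achieved.*

For a risk-averse controller, the error $\Lambda$ disappears if $h$ may be infinite away from the initial state.

THEOREM 3.5. *Let $\lambda>0$, with no restriction on $\Lambda$. Then $J^*(x)$ is the infimum of the real numbers $r$ for which there exist $f\in\mathbb F$ and a measurable $h:S\to[0,\infty]$ with $h(x)<\infty$ and $Q_f^re^{\lambda h}\le e^{\lambda h}$. Moreover, (1.1) holds whenever $J^*$ is a finite constant.*

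REMARK 3.6. (i) In Example 2.3, every solution of (3.1) has $g(u)=g(v)$. By Lemma 3.2 and (2.4), $\inf_{\mathcal G}g-J^*$ is at least $\gamma$ at $u$ or at $v$. Hence both (2.3) and the second inequality in (3.3) are attained. In particular, the condition in Example 2.2(iv) guarantees (1.1) for

$$|\lambda|\,\|C\|\le\log(1/\beta),\qquad\lambda\ne0,$$

and for no larger value of $|\lambda|\|C\|$, with either sign of $\lambda$.

(ii) The bound (3.4) is optimal for all values of its parameters, and so is the factor $m-1$ in Theorem 3.4(i). Consider an uncontrolled chain on $\{0,\dots,m-1\}$, $m\geq2$, in which $0$ is absorbing and has cost zero. Each $k\ge1$ has cost $\Delta>0$; the chain stays at $k$ with probability $e^{-\lambda\Delta}$ and otherwise moves to $k-1$. The matrix $Q^0$ is triangular with unit diagonal, so $J^*\equiv0$. For $g\equiv\varepsilon$, (3.2) requires

$$(e^{\lambda\varepsilon}-1)e^{\lambda h(k)}\ge(e^{\lambda\Delta}-1)e^{\lambda h(k-1)},\qquad 1\le k<m,$$

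which gives the reverse of (3.4). This chain satisfies all the hypotheses of [6]. Its role is a discrete counterpart of the extremality of Erlang laws among phase-type distributions [12].

(iii) Theorem 3.5 does not extend to $\lambda<0$, where the corresponding condition on $H=e^{\lambda h}\in[0,1]$ is $Q_f^rH\ge H$. In Example 2.3 with $r<0$, it forces $H(0)=0$, then $H(k)=0$ for all $k$, and then $H(v)=0$. However, $J^*(v)\le-\gamma$.

**4. Deviation functions and thin sets.** In this section $c,\nu,w,M$ are as in Definition 2.1, and $Q:=Q_f^g$, where $f\in\mathbb F$ and $g$ is a measurable function with $\lambda g\ge\lambda c$. The first step attaches a barrier to each thin set.

LEMMA 4.1. *For every thin set $F$ there is a measurable function $b_F$, equal to $w$ outside $F$, such that*

$$w\le b_F\le(M+1)w,\qquad Qb_F\le Mw\ \text{ on }S,\qquad Qb_F\le b_F\ \text{ on }F .$$

PROOF. Let $u(x):=E_x^f[\sum_{n=1}^{T_F}Z_n^gw(X_n)]$ and $b_F:=w+I[F]u$. By (2.1), $u\le Mw$, and the Markov property gives $Qb_F=u$. $\square$

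The bounds in the next lemma do not depend on the given supersolution.

LEMMA 4.2. *Let $D$ be a measurable set with $p(D|x,f(x))=1$ for $x\in D$. Suppose that a measurable $H:D\to(0,\infty)$ satisfies $QH\le H$ on $D$. Put $K_0:=(m+1)(M+1)M^m$, and let $0<\delta\le1$.*

(i) *There is a measurable function $\tilde H$ on $D$ such that*

$$Q\tilde H\le(1+\delta)\tilde H,\qquad w\le\tilde H\le K_0\delta^{-m}w .\tag{4.1}$$

(ii) *If $c=0$, $w\equiv1$, $D=S$ and $\lambda g\le L$, then the bounds in (4.1) may be replaced by $e^{-LM}\le\tilde H\le K_0\delta^{-(m-1)}$.*

PROOF. All sets and inequalities are taken within $D$. Choose $\eta<1$ with $(m+1)\eta>\nu(S)$. Set $t_0:=0$ and, as long as $t_i<\infty$,

$$t_{i+1}:=\sup\{t>t_i\mid\nu(t_i<H/w<t)\le\eta\},\qquad F_i:=\{t_i<H/w<t_{i+1}\}.$$

By the continuity of $\nu$, $t_{i+1}>t_i$ and $\nu(F_i)\le\eta$, so $F_i$ is thin. Moreover, $\nu(t_i<H/w\le t_{i+1})\ge\eta$ when $t_{i+1}<\infty$. Consequently $t_{k+1}=\infty$ for some $k\le m$. Define

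$$G_0:=b_{F_0},\qquad G_i:=\min\{H/t_i,\ b_{F_i}\}\quad(1\le i\le k),\qquad G_{k+1}:=0 .$$

It is claimed that

$$QG_i\le G_i+MG_{i+1},\qquad 0\le i\le k.\tag{4.2}$$

There are three cases.

- If $H(x)\le t_iw(x)$, then $i\ge1$ and $G_i(x)=H(x)/t_i\ge QH(x)/t_i\ge QG_i(x)$.
- If $x\in F_i$, then both $QH\le H$ and $Qb_{F_i}\le b_{F_i}$ hold at $x$, so $QG_i(x)\le G_i(x)$.
- If $H(x)\ge t_{i+1}w(x)$, then $i<k$ and $G_{i+1}(x)\ge w(x)$. Hence $QG_i(x)\le Qb_{F_i}(x)\le MG_{i+1}(x)$.

For $j\le k$ let $\tilde H_j:=\sum_{i=j}^k(M/\delta)^{i-j}G_i$. From (4.2) and Lemma 4.1,

$$Q\tilde H_j\le(1+\delta)\tilde H_j,\qquad G_j\le\tilde H_j\le K_0\delta^{-(m-j)}w .$$

Since $G_0\ge w$, the function $\tilde H_0$ proves (i).

Under the conditions of (ii), put $T:=T_{F_0}$. As $Z_n^0\ge1$, (2.1) gives $E_x^f[T]\le M$. Thus $F_0\ne S$, and $k\ge1$. Optional stopping for the nonnegative supermartingale $Z_n^gH(X_n)$ and Jensen's inequality yield

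$$H(x)\ge E_x^f[Z_T^gH(X_T)]\ge t_1E_x^f[e^{-LT}]\ge t_1e^{-LM}.$$

Hence $G_1\ge e^{-LM}$, and $\tilde H_1$ proves (ii). $\square$

**5. The risk-averse case.** Throughout this section $\lambda>0$. The supersolutions required in Lemma 4.2 come from an auxiliary total cost problem, which needs no Doeblin level.

LEMMA 5.1. *Let $r\in\mathbb R$, let $N\subset\mathbb N$ be infinite, and let $v:S\to[1,\infty)$ be Borel. The functions*

$$V_t(x):=\inf_\pi E_x^\pi\Big[\sum_{n\ge0}I[t+n\in N]\,Z_n^r\,v(X_n)\Big],\qquad t\in\mathbb N,$$

*are lower semianalytic and satisfy*

$$V_t(x)=I[t\in N]v(x)+\inf_{a\in A(x)}e^{\lambda[C(x,a)-r]}\int V_{t+1}(y)\,p(dy|x,a).\tag{5.1}$$

PROOF. Consider the model on $\mathbb N\times S\times(0,\infty)$ in which $(t,x,z)$ has cost $zI[t\in N]v(x)$. Under action $a$ it moves to $(t+1,y,ze^{\lambda[C(x,a)-r]})$, where $y$ has law $p(\cdot|x,a)$. For a given initial state, the added coordinates are Borel functions of the original history. The optimal total cost is therefore $zV_t(x)$, and (M3) applies. $\square$

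For $N=\mathbb N$ and $v\equiv1$, the function $V_t$ does not depend on $t$. Denote it by $V^r$, and put $D_r:=\{V^r<\infty\}$. By (5.1), (M1) and (M2) with $\eta=1$, there is $f_r\in\mathbb F$ such that

$$Q_{f_r}^rV^r\le V^r,\qquad V^r\ge1 .\tag{5.2}$$

Thus $f_r$ keeps the system in $D_r$, and $E_x^{f_r}[Z_n^r]\le V^r(x)$. Conversely, if $J^*(x)<r$, then $E_x^\pi[Z_n^r]$ eventually decays geometrically for some $\pi$. All these terms are finite, because $J_n(\pi,x)$ is nondecreasing in $n$. Hence

$$\{J^*<r\}\subset D_r\subset\{J^*\le r\}.\tag{5.3}$$

In particular, $J^*$ is measurable.

For the rest of the section let $c$ be a Doeblin level, so that $g_c=\max\{J^*,c\}$. Given $c\le r<s$, apply Lemma 4.2(i) to (5.2) with $1+\delta\le e^{\lambda(s-r)}$. This gives a constant $K$ and a function $H$ on $D_r$ such that

$$w\le H\le Kw,\qquad Q_{f_r}^sH\le H,\qquad E_x^{f_r}[Z_n^s]\le Kw(x)\quad(x\in D_r),\tag{5.4}$$

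where the last relation follows from the first two.

LEMMA 5.2. *Every value $\gamma>c$ of $J^*$ satisfies $\nu(J^*=\gamma)\ge1$. Moreover, $g_c$ satisfies (3.1).*

PROOF. Suppose that $J^*(x)=\gamma>c$ and $\nu(J^*=\gamma)<1$. Then $F:=\{|J^*-\gamma|\le\varepsilon\}$ is thin for some $\varepsilon\in(0,\gamma-c)$. Starting at $x$, use $f_{\gamma+\varepsilon}$ until $T:=T_F$. If $T<\infty$, then (5.3) gives $X_T\in D_{\gamma+\varepsilon}\setminus F\subset D_{\gamma-\varepsilon}$; from that time on use $f_{\gamma-\varepsilon}$. For this policy and $s:=\gamma-\varepsilon/2$, relations (5.4) and (2.1) imply

$$E_x[Z_n^s]\le E_x\big[Z_n^sI[T>n]\big]+KE_x\big[Z_T^sw(X_T)I[T\le n]\big]\le(1+K)Mw(x).$$

Thus $J^*(x)\le s$, a contradiction.

It follows that $g_c$ has finitely many values $\gamma_1<\dots<\gamma_d$. Put $\gamma_{d+1}:=\infty$. By (5.3),

$$D_r=\{g_c\le\gamma_i\}\qquad\text{for }\gamma_i<r<\gamma_{i+1}.\tag{5.5}$$

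If $g_c(x)=\gamma_i$ and $r$ is as in (5.5), then $\mathcal Mg_c(x,f_r(x))\le g_c(x)$. On the other hand, let $a\in A(x)$ be arbitrary, with $\mathcal Mg_c(x,a)=\gamma_j$, and take $\gamma_j<r<s$. Applying $a$ and then $f_r$ gives $E_x[Z_{n+1}^s]\le KMw(x)$, by (5.4) and (2.2). Letting $s\downarrow\gamma_j$ yields $J^*(x)\le\gamma_j$, so $g_c(x)\le\mathcal Mg_c(x,a)$. $\square$

To compare the two criteria, a policy that performs well only along a subsequence of horizons is restarted repeatedly.

LEMMA 5.3. $J^*\le J_*+c$.

PROOF. Choose $\bar w\ge1$ such that $\{w>\bar w\}$ is thin. Decompose according to the last $k\in\{1,\dots,n-1\}$ with $w(X_k)\le\bar w$, setting $k=0$ if there is none. Applying (2.1) conditionally on the history at time $k$, and using $Z_k^c\le Z_n^0$, one obtains

$$E_x^\pi[Z_n^cw(X_n)]\le Mw(x)+M\bar w\sum_{k=1}^{n-1}E_x^\pi[Z_k^c]\le M[w(x)+n\bar w]\,e^{\lambda J_n(\pi,x)} .$$

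Fix $x_0$, $r>J_*(x_0)+c$ and $\varepsilon>0$, and put $s:=r+2\varepsilon$. By the last display, there are a policy $\pi$ and an infinite set $N$ with $\sum_{n\in N}E_{x_0}^\pi[Z_n^rw(X_n)]<\infty$. Let $V_t$ be as in Lemma 5.1 for this $N$ and $v=w$. Then

$$x_0\in D:=\bigcup_t\{V_t<\infty\}.$$

Since $C\ge0$ and $N$ is infinite, the infimum in (5.1) is positive. Hence there are $\phi_t\in\mathbb F$ with $Q_{\phi_t}^{r+\varepsilon}V_{t+1}\le V_t$.

For $x\in D$, let $t(x)$ be the least $t$ with $V_t(x)<\infty$, and let $\pi^x$ use $\phi_{t(x)},\phi_{t(x)+1},\dots$ in succession. This policy keeps the system in $D$, and

$$E_x^{\pi^x}[Z_n^sw(X_n)]\le e^{-\lambda\varepsilon n}V_{t(x)}(x)\qquad\text{if }t(x)+n\in N .$$

Let $n(x)$ be the least $n\ge1$ such that $t(x)+n\in N$ and the right-hand side is at most $1/(2M)$. This function is finite and measurable. Therefore $F:=\{x\in D\mid n(x)>n_0\}$ is thin for some integer $n_0\geq1$.

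Now control the system in cycles. A cycle starts at some $x\in D\setminus F$ and has two phases. First, $\pi^x$ is used for $n(x)$ steps. Then the action $\phi_{t(y)}(y)$ is used for as long as the current state $y$ lies in $F$. If the cycle has finite length $\sigma$, then $X_\sigma\in D\setminus F$. From (2.1), (2.2) and the choice of $n(x)$,

$$E_x\big[Z_\sigma^sw(X_\sigma)I[\sigma<\infty]\big]\le\frac{w(x)}2,\qquad E_x\Big[\sum_{n=1}^\sigma Z_n^s\Big]\le(n_0M^{n_0}+1)w(x).$$

Summing over successive cycles gives $\sum_{n\geq1}E_x[Z_n^s]\le2(n_0M^{n_0}+1)w(x)$. If the initial state is in $F$, begin with the second phase; the sum remains finite by (2.1). Thus $J^*(x_0)\le s$, and the conclusion follows by letting $s\downarrow J_*(x_0)+c$. $\square$

**6. The risk-seeking case.** In this section $\lambda<0$ and $c$ is a Doeblin level. Thus $C\le0$, $c\le0$ and $S_c=\{J^*<c\}$. The following lemma takes the place of Lemma 4.2.

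LEMMA 6.1. *Given $r<s\le c$, there exist $f\in\mathbb F$ and a measurable $H:S\to[0,1]$ such that*

$$Q_f^sH\ge H,\qquad\{J_*<r\}\subset\{H>0\}\subset\{J^*\le s\}.\tag{6.1}$$

PROOF. Let $\mathcal Tu(x):=\sup_ae^{\lambda[C(x,a)-r]}\int u\,dp(\cdot|x,a)$, and define

$$u_1:=1,\qquad u_{k+1}:=\min\{k+1,\max\{1,\mathcal Tu_k\}\}.$$

These upper semianalytic functions increase to a limit $u$. Monotone convergence gives $u\ge\max\{1,\mathcal Tu\}$, so $u(x)\ge E_x^\pi[Z_n^r]=e^{\lambda[J_n(\pi,x)-nr]}$ for all $\pi$ and $n$. Therefore

$$u_k(x)\to\infty\qquad\text{if }J_*(x)<r.\tag{6.2}$$

Choose $r'\in(r,s)$, and then $R>M$ with $e^{|\lambda|(s-r')}(1-M/R)\ge1$. Fix $k$. Since $0<\mathcal Tu_k\le kMw$, there is $\phi_k\in\mathbb F$ such that $Q:=Q_{\phi_k}^{r'}$ satisfies $Qu_k\ge\mathcal Tu_k$. As $u_k\le u_{k+1}\le\max\{1,\mathcal Tu_k\}$, it follows that $Qu_k\ge u_k$ wherever $u_k>1$.

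The $m+1$ sets $\{R^j<u_k/w<R^{j+1}\}$, $0\le j\le m$, are disjoint, so one of them is thin. Call it $F$, let $j$ be its index, and use Lemma 4.1 to define

$$H_k:=\max\{0,\ u_k-R^jb_F\}.$$

This function vanishes where $u_k\le R^jw$. At all other points $u_k>1$, and therefore $QH_k\ge u_k-R^jQb_F$. On $F$ this gives $QH_k\ge H_k$. Where $u_k\ge R^{j+1}w$, one has $H_k=u_k-R^jw>0$ and

$$QH_k\ge u_k-R^jMw\ge(1-M/R)H_k .$$

Hence $Q_{\phi_k}^sH_k\ge H_k$ on $S$. Also, $0\le H_k\le k$, and $H_k>0$ on $\{u_k\ge R^{m+1}w\}$.

Set $H:=\max_k2^{-k}H_k$, and let $f(x):=\phi_k(x)$ for the least $k$ attaining the maximum at $x$. Then $Q_f^sH\ge H$, and (6.2) gives the first inclusion in (6.1). The second follows from $E_x^f[Z_n^s]\ge E_x^f[Z_n^sH(X_n)]\ge H(x)$. $\square$

LEMMA 6.2. (i) *$S_c=\{J_*<c\}$, and $J^*=J_*$ on this set. The function $g_c$ is measurable.*

(ii) *$g_c(x)\le\mathcal Mg_c(x,a)$ for all $(x,a)\in\mathbb K$.*

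(iii) *Every value $\gamma<c$ of $J^*$ satisfies $\nu(J^*=\gamma)\ge1$.*

PROOF. (i) If $J_*(x)<c$, let $r$ and $s$ decrease to $J_*(x)$ in (6.1); this gives $J^*(x)=J_*(x)$. For $t\le c$, the set $\{J^*<t\}$ is the union of the sets $\{H>0\}$ corresponding to rational $r<s<t$, so it is measurable.

(ii) Recall that $g_c<c$ on $S_c$ and $g_c=0$ elsewhere. It is thus enough to consider the case $\mathcal Mg_c(x,a)<c$. Take $\mathcal Mg_c(x,a)<r<s<c$, and $f,H$ as in (6.1). Applying $a$ and then $f$ gives

$$E_x[Z_{n+1}^s]\ge e^{\lambda[C(x,a)-s]}\int H(y)\,p(dy|x,a)>0\qquad\text{for all }n.$$

Hence $g_c(x)=J^*(x)\le s$. Now let $s\downarrow\mathcal Mg_c(x,a)$.

(iii) Suppose that $J^*(x)=\gamma<c$ and $\nu(J^*=\gamma)<1$. Then $F:=\{\gamma\le g_c\le s\}$ is thin for some $s\in(\gamma,c)$. Take $r\in(\gamma,s)$, and $f,H$ as in (6.1). By part (ii), $g_c(X_t)\ge\gamma$ almost surely, so $H(X_t)>0$ implies $X_t\in F$. Iterating $H\le Q_f^s(I[H>0]H)$ gives

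$$0<H(x)\le E_x^f\big[Z_n^sI[T_F>n]\big].$$

The right-hand side tends to zero by (2.1), a contradiction. $\square$

**7. Proof of the main results.** It remains to paste together the functions obtained for the different values of $g_c$.

PROOF OF THEOREM 3.3. (i) By Lemmas 5.2 and 6.2(iii), $J^*$ has at most $m$ values on $S_c$. Let $\gamma_1<\dots<\gamma_d$ be the values of $g_c$, and put $\gamma_{d+1}:=\infty$ and $U_i:=\{g_c=\gamma_i\}$. Adding a positive constant preserves membership in $\mathcal G$, so it may be assumed that $|\lambda|\varepsilon\le1$.

Suppose that $\lambda>0$. Equation (3.1) holds by Lemma 5.2. Choose $\gamma_i<r_i<\min\{\gamma_i+\varepsilon/4,\gamma_{i+1}\}$. Let $H_i$ be given by (5.4) with $r=r_i$ and $s=\gamma_i+\varepsilon/4$, using a common constant $K$. For $R\ge1$, define $f:=f_{r_i}$ and $H:=R^iH_i$ on $U_i$. By (5.5), $f(x)\in B_{g_c}(x)$ for all $x$. Separating the transitions into $U_i$ from those into the lower levels, one finds on $U_i$

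$$Q_f^{g_c+\varepsilon/4}H\le R^iH_i+R^{i-1}KMw\le(1+KM/R)H .$$

For large $R$, this gives $Q_f^{g_c+\varepsilon/2}H\le H$ on $S$. Lemma 4.2(i), with $D=S$ and $\delta=\lambda\varepsilon/2$, now provides $\tilde H$ such that

$$Q_f^{g_c+\varepsilon}\tilde H\le\tilde H,\qquad w\le\tilde H\le K_0\Big(\frac2{\lambda\varepsilon}\Big)^mw .\tag{7.1}$$

Thus $h:=\lambda^{-1}\log\tilde H$ is a deviation function for $g_c+\varepsilon$.

Suppose that $\lambda<0$. For $\gamma_i<c$, let $f_i,H_i$ be given by Lemma 6.1 with $\gamma_i<r<s<\min\{\gamma_i+\varepsilon,\gamma_{i+1},c\}$. Then $\{H_i>0\}=\{g_c\le\gamma_i\}$. By Lemma 6.2(ii), transitions from $U_i$ end in $\{g_c\ge\gamma_i\}$ almost surely. Therefore, for $x\in U_i$,

$$0<H_i(x)\le e^{\lambda[C(x,f_i(x))-\gamma_i-\varepsilon]}\int_{U_i}H_i(y)\,p(dy|x,f_i(x)).$$

In particular $\mathcal Mg_c(x,f_i(x))=\gamma_i$. Setting $f:=f_i$ and $h:=\lambda^{-1}\log H_i\geq0$ on $U_i$ gives (3.1) and (3.2) for $g_c+\varepsilon$ on $S_c$. The remaining set $\{g_c=0\}$ is closed under every action, again by Lemma 6.2(ii). Since $C\le0$, both conditions hold there with $h=0$ and any $f$.

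(ii) For each Doeblin level $c$, the definition of $g_c$ gives $0\le g_c-J^*\le|c|$. Lemmas 5.3 and 6.2(i) give $J^*-J_*\le|c|$. Now (3.3) follows from part (i) and Lemma 3.2 by taking the infimum over $c$ and $\varepsilon$. If $|J^*(x)|>\Lambda$, then $x\in S_c$ for some Doeblin level $c$, and $g_c(x)=J^*(x)$.

(iii) The equalities follow from (ii). By Lemma 3.2, the stationary policy constructed in (i) is $(|c|+\varepsilon)$-optimal, and both terms can be made arbitrarily small. $\square$

PROOF OF THEOREM 3.4. (i) In the derivation of (7.1), use part (ii) of Lemma 4.2 instead of part (i). One may take $L=1+\log M$, by (2.2). Then $h:=\lambda^{-1}(LM+\log\tilde H)$ is a deviation function, and

$$\lambda\operatorname{sp}(h)\le(m-1)\log\frac2{\lambda\varepsilon}+\log K_0+LM .$$

(ii) Put $M:=e^{\lambda\|C\|}$ and $\kappa:=e^{\lambda\varepsilon}\le M$. For each $\eta\in(0,\varepsilon)$, Theorem 3.3 gives $J^*+\eta\in\mathcal G$. Hence there is $f\in\mathbb F$, with $f(x)\in B_{J^*}(x)$ for all $x$, such that the matrix $Q:=Q_f^{J^*}$ has spectral radius at most $\rho:=e^{\lambda\eta}<\kappa$. If $A$ is finite, one $f$ serves for arbitrarily small $\eta$, and $\rho=1$ may be taken. The row sums of $Q$ are at most $M$.

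Starting from $1$, the iterates of $V\mapsto\max\{1,QV/\kappa\}$ increase and are bounded by $\sum_n(Q/\kappa)^n1$. Their limit satisfies $V=\max\{1,QV/\kappa\}$. Thus $h:=\lambda^{-1}\log V$ is a deviation function for $J^*+\varepsilon$.

Let $t$ be a value of $V$ other than the largest, and let $Q_U$ be the principal submatrix indexed by $U:=\{V>t\}$. On $U$,

$$\kappa V=QV\le Q_UV+t(M-Q_U1).$$

By the Perron–Frobenius theorem, some probability vector $\mu$ on $U$ satisfies $\mu Q_U=\rho'\mu$ with $0\le\rho'\le\rho$. Integrating the last inequality with respect to $\mu$ gives

$$\min_UV\le\mu V\le t\,\frac{M-\rho'}{\kappa-\rho'}\le t\,\frac{M-\rho}{\kappa-\rho}.$$

This bounds the ratio of consecutive values of $V$. As there are at most $m$ values,

$$\lambda\operatorname{sp}(h)\le(m-1)\log\frac{M-\rho}{\kappa-\rho}.$$

Taking $\rho=1$, or $\rho$ close to $1$, proves the two assertions. $\square$

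PROOF OF THEOREM 3.5. If $r,f,h$ have the stated properties, iteration gives $E_x^f[Z_n^r]\le e^{\lambda h(x)}$, so $J^*(x)\le r$. Conversely, if $J^*(x)<r$, then $f_r$ and $h:=\lambda^{-1}\log V^r$ have those properties, by (5.2) and (5.3). If $J^*$ is constant and $r>J^*$, this $h$ is finite everywhere, so the constant $r$ belongs to $\mathcal G$. $\square$

The estimate (7.1) also produces an optimal policy, without any compactness.

COROLLARY 7.1. *If $\lambda>0$ and $0$ is a Doeblin level, there is a deterministic Markov policy $\pi$ such that $J_n(\pi,x)\le nJ^*(x)+O(\log^2n)$ for every $x$.*

PROOF. Let $\phi_k$ be the stationary policy in (7.1) for $\varepsilon=2^{-k}/\lambda$. For $n\le2^k$,

$$E_x^{\phi_k}[Z_n^{J^*}w(X_n)]\le eK_02^{(k+1)m}w(x).$$

Let $\pi$ use $\phi_k$ during $2^k$ consecutive steps, for $k=0,1,\dots$. Multiplying these bounds gives $\log E_x^\pi[Z_n^{J^*}]\le O(\log^2n)$. Since $J^*(X_t)\le J^*(x)$ almost surely, the assertion follows. $\square$

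REMARK 7.2. Under their compactness and continuity hypotheses, [1] and [4] also obtain optimal stationary policies, which the results above do not provide. Whether such policies exist for all compact continuous Borel models having $0$ as a Doeblin level is not settled here. Neither is the question, raised in [6], of when $J^*$ itself belongs to $\mathcal G$.
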